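# Squared-logarithmic entanglement growth after a geometric quench in the Aubry-André chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has suggested that a geometric quench in the delocalized phase of the Aubry-André chain makes the entanglement entropy grow as a power of time. For the non-interacting chain we prove that the growth law, before the fronts reach the walls, is instead $S(t)\sim \nu\ln^2t/[6\ln(1/h)]$. Here $\nu$ is the initial filling and $0<h<1$ is the potential strength. The law holds for every Diophantine frequency, uniformly in the phase and the system size. It arises because each spectral gap $G$ below the Fermi level contributes $\frac16\ln(t|G|)$ once $t$ exceeds $1/|G|$. We obtain the corresponding laws for the Rényi entropies and the particle-number variance.

## I. Introduction

The Aubry-André (AA) chain has a localization transition in one dimension, at potential strength $h=1$ [1]. After a global quench into its delocalized phase, entanglement grows linearly in time [2]. A geometric quench is a different probe, in which a ground state confined to a box is released into an empty region.

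Kumar and Modak [3] simulated this protocol and reported $S(t)\sim t^\eta$ for $h<1$. Their exponents for the non-interacting chain, fitted at $L=32$, range from $0.31$ to $0.60$. Particle fronts in the same model were studied numerically in Refs. [4,5].

Analytical results are available when the spectrum has finitely many bands. In the homogeneous chain $S\simeq\frac16\ln t$ for a full box and $S\simeq\frac14\ln t$ for a partly filled one [6,7]. A power law was observed there only at later times, together with finite-size revivals [8]. The work closest to ours is that of Eisler [9]. Using hydrodynamics, field theory and numerics, he found $S\simeq\frac p6\ln t$ for periodic hopping with $p$ filled bands. The AA spectrum is a Cantor set, so no finite $p$ describes it. To our knowledge its growth law has not been determined.

In this work we determine it for the non-interacting chain. There are two main results.

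1) For $0<h<1$ and initial filling $\nu$,
$$
S(t)=\Big(\frac{\nu}{6\ln(1/h)}+o(1)\Big)\ln^2t .\tag{1}
$$
The growth is therefore slower than every power of $t$ and faster than the logarithmic growth of periodic chains. The coefficient diverges at the transition.

2) Equation (1) follows from a sum rule over spectral gaps. The rule also gives all Rényi entropies of index $n>1/2$ and the variance of the emitted particle number.

We borrow two general methods. One is to compute moments and pass to the entropy with Schatten-norm bounds, as in Szegő-type theorems [10,11]. The other is to take local scaling limits of Weyl functions, as in Ref. [12]. The difficulty here is to control a growing number of gaps uniformly in time, in the presence of infinitely many smaller ones.

Section II defines the model and lists the spectral results that we use. Section III studies the transfer of particles across the cut. Section IV states and proves the theorem, and Sec. V concludes.

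## II. Model and Protocols

The fermions have the one-particle Hamiltonian
$$
(Hu)_n=-u_{n+1}-u_{n-1}+2h\cos(2\pi\alpha n+\phi)\,u_n ,\qquad 0<h<1 .
$$
We take $\alpha$ Diophantine, meaning $\mathrm{dist}(k\alpha,\mathbb Z)\ge c|k|^{-\tau}$ for all $k\ne0$. This includes the golden mean used in Ref. [3].

Let $A=\{-L_A+1,\dots,0\}$ and $B=\{1,\dots,L_B\}$. Initially $B$ is empty and the lowest $N=\nu L_A$ levels of $H$ restricted to $A$ are filled. We write $P_0$ for the projection onto these levels and $\mu$ for the highest of them. The state then evolves under $H$ restricted to $A\cup B$. Throughout we assume
$$
L_A,\ L_B\ge 3t ,\tag{2}
$$
so that the fronts have not reached the walls. The protocol of Ref. [3] is $L_A=L_B=L/2$ and $\nu=1/2$.

From now on $H$ acts on $\ell^2(\mathbb Z)$. It has spectrum $\Sigma$ and integrated density of states $\mathcal N$, both independent of $\phi$. The transformation $u_n\to(-1)^nu_n$ turns it into the almost Mathieu operator, for which the following facts are known.

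**(F1)** For every $\phi$ the spectrum is purely absolutely continuous, and $\mathcal N$ is $\frac12$-Hölder continuous [13, Theorems 1.2 and 1.3].

**(F2)** The bounded gaps $G_k$ are labelled by integers $k\neq0$, with $\mathcal N=k\alpha \bmod 1$ on $G_k$ [14]. Their lengths obey $|k|^{-1}\ln|G_k|\to\ln h$ as $|k|\to\infty$. This is Theorem 1.1 of Ge, You and Zhou [15], and the upper bound is from Ref. [16].

**(F3)** For nonreal $z$, let $u^\pm$ solve $Hu=zu$ and be square summable at $\pm\infty$. Put $r_\pm(z)=u_1^\pm/u_0^\pm$. Then $H$ is *reflectionless*:
$$
r_+(E+i0)=\overline{r_-(E+i0)}\qquad\text{for a.e. }E\in\Sigma .
$$

Fact (F3) holds for almost every $\phi$ by Kotani's theorem [17], because the Lyapunov exponent vanishes on $\Sigma$ [18]. It extends to every $\phi$ because the Cayley transforms of $r_\pm$ are bounded and continuous in $\phi$, so their boundary values are weak-$*$ continuous in $\phi$.

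## III. Particle transfer

Let $\chi$ project onto the sites $n\ge1$. Put $\chi^\perp=1-\chi$ and $\chi_t=e^{iHt}\chi e^{-iHt}$. The operator $Q_t=\chi_t-\chi$ measures the charge carried across the cut. We also need
$$
X_t=[\chi,\chi_t],\qquad Y_t=X_t^*X_t=Q_t^2-Q_t^4 .
$$
The last identity holds for any two projections.

Besides the trace norm $\|T\|_1$ we use $\|T\|_*=\mathrm{Tr}|T|^{1/2}$. It is subadditive and satisfies
$$
\|TT'\|_*,\ \|T'T\|_*\le\|T'\|^{1/2}\|T\|_*,\qquad \|T\|_1\le\|T\|^{1/2}\|T\|_*\le\|T\|_*^2 .\tag{3}
$$
For a smooth compactly supported kernel, a double Fourier series bounds $\|\cdot\|_*$ in terms of finitely many derivatives.

### A. Smooth energy windows

A *bump of width* $\ell$ is a function $b_0((E-E_0)/\ell)$, with $b_0$ in a fixed bounded subset of $C_c^\infty(\mathbb R)$. The next lemma is an elementary case of Peller-type estimates [19].

**Lemma 1.** Let $H$ be self-adjoint and let $\chi$ be a projection with $\mathrm{rank}[(H-z)^{-1},\chi]\le2$ for all nonreal $z$. For bumps $b$ the following hold, uniformly in $E_0$, $\ell$ and $t$.

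(a) $\|[b(H),\chi_t]\|_*\le C$.

(b) $\|b(H)-b(H')\|_*\le C$ if $H'$ is self-adjoint and $\mathrm{rank}(H-H')\le4$.

(c) $\|Q_tb(H)\|_*\le C$ if $\ell t$ is bounded.

*Proof.* Rescale so that $E_0=0$ and $\ell=1$, and let $W=(H-i)(H+i)^{-1}$. Then $b(H)=\sum_nc_nW^n$ with rapidly decreasing $c_n$. The commutator $[W^n,\chi]$ has norm at most $2$ and rank at most $2|n|$. This gives (a). The same argument applied to $W^n-W'^n$ gives (b). For (c), write
$$
e^{-iHt}Q_tb(H)=[\chi,e^{-iHt}b(H)]-e^{-iHt}[\chi,b(H)]
$$
and note that $e^{-iEt}b(E)$ is again a bump. ∎

### B. Spectral representation

Set $m=r_+$ in the upper half-plane $\mathbb C_+$ and $m=r_-$ in the lower one. Then $m$ maps $\mathbb C\setminus\mathbb R$ into $\mathbb C_+$, and (F3) says that it has no jump across $\Sigma$ (compare Ref. [20]). Its boundary values on $\Sigma$ are nonreal a.e., since $r_+-r_-$ cannot vanish on a set of positive measure.

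Up to a real constant, the resolvent compressed to the sites $0,1$ is
$$
M(z)=\frac1{r_--r_+}\begin{pmatrix}1&\frac12(r_++r_-)\\ \frac12(r_++r_-)&r_+r_-\end{pmatrix},\qquad r_+=m(z),\quad r_-=\overline{m(\bar z)},\quad z\in\mathbb C_+ .\tag{4}
$$
Define
$$
U(E)=\frac1{\sqrt{2\,\mathrm{Im}\,m}}\begin{pmatrix}1&\bar m\\1&m\end{pmatrix}\ \text{ on }\Sigma,\qquad U=0\ \text{ off }\Sigma .
$$
On $\Sigma$, direct multiplication gives $\mathrm{Im}\,M(E+i0)=\frac12U^*U$ and $U\sigma_yU^*=\sigma_z$, where $\sigma_y,\sigma_z$ are Pauli matrices.

By (F1), $\mathrm{Im}\,M$ is the Poisson integral of $\frac12U^*U$. Sending the sites $0,1$ to the columns of $U/\sqrt{2\pi}$ therefore represents $H$ as multiplication by $E$ on $L^2(\Sigma;\mathbb C^2)$. The current $i[H,\chi]$ equals $\sigma_y$ on these two sites and vanishes elsewhere. Integrating it in time gives
$$
Q_t=U\sigma_yP_tU^*,\qquad P_t(E,E')=\frac1{2\pi}\int_0^te^{i(E-E')t'}dt' .\tag{5}
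$$
Here $P_t$ is a projection on $L^2(\mathbb R)$, and we regard $Q_t$ as an operator on $L^2(\mathbb R;\mathbb C^2)$.

We call $(H,\chi,m,\Sigma)$ a *junction* if it has the properties just found:

- the rank condition of Lemma 1 holds;
- $m:\mathbb C\setminus\mathbb R\to\mathbb C_+$ is holomorphic, with equal nonreal boundary values from both sides a.e. on $\Sigma$;
- $\mathrm{Im}\,M$ is the Poisson integral of $\frac12U^*U$;
- Eq. (5) holds in a spectral representation of $H$.

There are two model junctions on the line. In both, $\chi=1(x>0)$ and $k=-i\partial_x$.

The *flat model* has $H=k\sigma_z$, $m\equiv i$ and $\Sigma=\mathbb R$. Here $Q_t=\sigma_zP_t$, so $Y_t=0$.

The *edge model* has $H=k^2$, $m=i\sqrt z$ and $\Sigma=[0,\infty)$. In momentum space $Q_t$ has kernel $(k+k')P_t(k^2,k'^2)$, which is Eq. (5) after the change of variables $k=\pm\sqrt E$. In this model $M=\mathrm{diag}(1,z)/(2\sqrt{-z})$.

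Three operations map junctions to junctions, and change $Q_t$ only by a unitary conjugation that respects the energy variable.

- The rescaling $H\to(H-E_0)/\ell$, $t\to\ell t$.
- The reflection $(H,\chi,m(z))\to(-H,\chi^\perp,m(-z))$, under which $Q_t\to e^{-iHt}Q_te^{iHt}$.
- The Möbius action of $\gamma\in SL(2,\mathbb R)$ on the vector $(1,m)$. It sends $M\to\gamma M\gamma^T$ and $U\to U\gamma^T$, up to phases of the rows, and $\gamma^T\sigma_y\gamma=\sigma_y$.

We use the last operation to normalize $m(i)=i$. With $s=(m-i)/(m+i)$, so that $|s|<1$, one finds
$$
\mathrm{tr}\,M(z)=i\,\frac{1+s(z)\overline{s(\bar z)}}{1-s(z)\overline{s(\bar z)}} .\tag{6}
$$
In particular $\mathrm{tr}\,M(i)=i$. Writing $|U|^2=\mathrm{tr}\,U^*U$, this gives
$$
\int\frac{|U|^2}{1+E^2}\,dE=2\pi .\tag{7}
$$

### C. Removing small gaps

Fix a bounded open set $I'\subset\mathbb R$ and a finite union $I\subset I'$ of compact intervals. The constants in this subsection depend on $I$, $I'$ and the cutoff functions, but not on the junction or on $t$.

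**Lemma 2.** Consider a normalized junction with $|I'\setminus\Sigma|\le\epsilon$, where $\epsilon$ is sufficiently small. On a fixed complex neighborhood of $I$ there is a holomorphic function $s_0$ with $|s_0|\le1-c$ and $|s-s_0|\le\epsilon/|\mathrm{Im}\,z|$. The matrix $U_0$ built from $s_0$ satisfies
$$
\|U-U_0\|_{L^2(I)}\le C\epsilon^{1/8}.\tag{8}
$$
Moreover, for real smooth $\psi$ supported in $I$,
$$
\psi Q_t\psi=\psi\sigma_zP_t\psi+e^{iEt}Ke^{-iEt}-K+\mathcal E,\qquad\|\mathcal E\|_*\le C(1+t)\epsilon^{1/16},\tag{9}
$$
where $K$ has the smooth kernel
$$
K(E,E')=\psi(E)\,\frac{U_0(E)\sigma_yU_0(E')^*-\sigma_z}{2\pi i(E-E')}\,\psi(E').
$$

*Proof.* To construct $s_0$ we may take $I'$ to be an interval. Apply Cauchy's formula to both halves of the rectangle $I'\times(-2,2)$. This gives $s=s_0+s_1$, where $s_0$ is the integral over the outer boundary and
$$
s_1(z)=\frac1{2\pi i}\int_{I'\setminus\Sigma}\frac{s(x+i0)-s(x-i0)}{x-z}\,dx .
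$$
The jump is at most $2$ in modulus. Hence $|s_1|\le\epsilon/|\mathrm{Im}\,z|$ and $\|s_1(\cdot+i0)\|_2\le2\epsilon^{1/2}$.

The derivative of $s_0$ is bounded on any smaller rectangle. Comparing with $s$ at height $\pm\epsilon^{1/2}$ gives $|s_0|\le1+C\epsilon^{1/2}$ there. The Schwarz lemma gives $|s(z)|\le|z-i|/|z+i|$ in $\mathbb C_+$, so $|s_0|$ is bounded away from $1$ at height one. The Schwarz-Pick lemma now yields $|s_0|\le1-c$ near $I$.

Let $w\ge0$ be a smooth cutoff supported in this neighborhood and equal to $1$ on $I$. By Chebyshev's inequality, $|U-U_0|\le C\epsilon^{1/4}$ on $\mathrm{supp}\,w$ outside a set $\mathcal B$ of measure at most $C\epsilon^{1/2}$. It remains to bound the mass of $U$ on $\mathcal B$.

Poisson smoothing at height $y=\epsilon^{1/2}$ changes $w$ by at most $Cy/(1+E^2)$. Using Eq. (7) and then Eq. (6),
$$
\int w|U|^2=2\int w\,\mathrm{Im}\,\mathrm{tr}\,M(E+iy)\,dE+O(y)=\int w|U_0|^2+O(\epsilon^{1/2}).
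$$
Subtracting the integrals over the complement of $\mathcal B$ gives $\int_{\mathcal B}w|U|^2\le C\epsilon^{1/4}$. This proves Eq. (8).

Replacing $U$ by $U_0$ in $\psi Q_t\psi$ produces the first three terms of Eq. (9). To bound the error, divide the time integral in Eq. (5) into at most $1+t$ intervals of length at most one. On each interval, conjugate away the initial time and expand $e^{iEt'}$ and $e^{-iE't'}$ in Taylor series. The result is a series of operators of rank at most two, with factorially decreasing norms. Each interval therefore contributes at most $C\|U-U_0\|_{L^2(I)}^{1/2}$ to $\|\mathcal E\|_*$. ∎

To insert cutoffs into powers of $Q=Q_t$ we use the identity
$$
\big[(\psi Q\psi)^n-Q^n\big]b=\psi Q\psi\big[(\psi Q\psi)^{n-1}-Q^{n-1}\big]b-\psi Q(1-\psi)Q^{n-1}b-(1-\psi)Q^nb .\tag{10}
$$
By induction, the left side is controlled by the terms $(1-\psi)Q^lb$ with $l\le n$.

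**Lemma 3.** In the setting of Lemma 2, suppose $(1+t)\epsilon^{1/16}\le1$. Let $b$ be a bump of unit width supported in a fixed compact subset of the interior of $I$. Then $\|Y_tb\|_*\le C$.

*Proof.* Choose $\psi=1$ on the support of $b$. Then $(1-\psi)Q^lb=(1-\psi)[Q^l,b]$, which is bounded in $\|\cdot\|_*$ by Lemma 1. By Eq. (10) we may replace $Q$ by $\psi Q\psi$ in $(Q^2-Q^4)b$, with a bounded error. By Eq. (9) we may then replace it by $\psi\sigma_zP_t\psi$. Applying Eq. (10) to the flat model removes the cutoffs again. In that model $Y_t=0$. ∎

## IV. Entanglement dynamics

Let $C_B(t)$ be the correlation matrix of $B$. The entanglement entropy is $\mathrm{Tr}\,g(C_B)$ with $g(x)=-x\ln x-(1-x)\ln(1-x)$ [21]. More generally, let $g$ be continuous on $[0,1]$, with $g(x)=g(1-x)$ and $g(x)=o(\sqrt x)$ as $x\to0$. Define
$$
S_g(t)=\mathrm{Tr}\,g(C_B(t)),\qquad\kappa_g=\frac1{2\pi^2}\int_0^1\frac{g(x)}{x(1-x)}\,dx .
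$$
We write $\ln_+=\max(\ln,0)$.

**Theorem.** Let $0<h<1$ and let $\alpha$ be Diophantine. As $t\to\infty$,
$$
S_g(t)=\kappa_g\sum_{G_k\subset(-\infty,\mu]}\ln_+\!\big(t|G_k|\big)+o(\ln^2t)=\Big(\frac{\kappa_g\,\nu}{\ln(1/h)}+o(1)\Big)\ln^2t .\tag{11}
$$
The errors are uniform in $\phi$, in $N$, and in all sizes obeying Eq. (2).

The main cases are as follows.

| Quantity | $g(x)$ | $\kappa_g$ |
|---|---|---|
| von Neumann entropy | $-x\ln x-(1-x)\ln(1-x)$ | $1/6$ |
| Rényi entropy, $n>1/2$ | $\ln[x^n+(1-x)^n]/(1-n)$ | $(1+1/n)/12$ |
| Particle-number variance | $x(1-x)$ | $1/(2\pi^2)$ |

For the protocol of Ref. [3] this gives $S(t)\sim\ln^2t/[12\ln(1/h)]$, with or without averaging over $\phi$.

### A. A single band edge

For integers $j\ge1$ put $J_j=\int_{\mathbb R}(2\cosh\pi\xi)^{-2j}d\xi$.

**Lemma 4.** In the edge model, for $b\in C_c^\infty(0,\infty)$,
$$
\lim_{t\to\infty}\mathrm{Tr}\,b(H)Y_t^j=\frac{J_j}{\pi}\int b(E)\,\frac{dE}E .
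$$

*Proof.* Let $R=1(k>0)$, $D=[\chi,R]$ and $D_t=e^{iHt}De^{-iHt}$.

*The static commutator.* The block $R\chi R^\perp$ has kernel $1/[2\pi i(k-k')]$. In the variable $u=\ln|k|$ it is convolution with $1/[4\pi i\cosh(u/2)]$, whose Fourier multiplier has modulus $1/(2\cosh\pi\xi)$. Summing over the two signs of $k$ gives
$$
\mathrm{Tr}\,b(H)(D^*D)^j=\frac{J_j}{2\pi}\int b(E)\,\frac{dE}E .\tag{12}
$$
Lemma 1, with $k$ in place of $H$, shows that $Db=[\chi,Rb]-R[\chi,b]$ has finite $\|\cdot\|_*$.

*Decomposition of $X_t$.* Since $\chi_t=1(x+2tk>0)$, we have $\chi_t\to R$ and $\chi_{-t}\to R^\perp$ strongly. Put $T_0=\chi-R^\perp$ and $T_1=\chi_t-R$. Then
$$
X_t=D+D_t+[T_0,T_1].
$$
We claim that $\|[T_0,T_1]b\|\to0$. By parity it suffices to treat $b_+=Rb$. Choose $\psi\in C_c^\infty(0,\infty)$, a function of $k$ equal to $1$ on the support of $b_+$. Then
$$
T_0T_1b_+=-\chi\psi\chi_t^\perp b_+-T_0[\chi_t^\perp,\psi]b_+,\qquad T_1T_0b_+=-\chi_t^\perp\psi\chi b_++T_1[\chi,\psi]b_+ .
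$$
The commutator terms tend to zero in norm, because $[\chi,\psi]$ is compact while $T_1$ and $e^{-iHt}T_0e^{iHt}$ tend to zero strongly.

For $x>0>y$, integration by parts shows that $\int\psi(k)e^{ik(x-y)+ik^2t}dk$ decays faster than any power of $x-y+t$. Hence $\|\chi\psi\chi_t^\perp\|\to0$, which handles the other two terms and proves the claim.

*Moments.* Both $X_t$ and $e^{-iHt}X_te^{iHt}$ converge strongly to $D$, and $Db$ is compact. Starting from $X_tb=Db+D_tb+o(1)$, induction on the power of $X_t$ gives
$$
\big\|Y_t^jb-(D^*D)^jb-(D_t^*D_t)^jb\big\|\to0 .
$$
This difference is bounded in $\|\cdot\|_*$, by Lemma 3 with $\epsilon=0$. By Eq. (3) it tends to zero in trace norm. The limit of the trace is therefore twice Eq. (12). ∎

### B. Local limits

**Lemma 5.** Let $b$ be smooth and supported in $[\frac12,2]$. Consider a sequence of junctions, with times $t_n\to\infty$ and numbers $\Lambda_n\to\infty$. Suppose $t_n\epsilon_n^{1/16}\to0$ in one of the following two situations.

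- *Edge case:* $\Sigma_n\cap(-\Lambda_n,0)=\emptyset$ and $\epsilon_n=|(0,\Lambda_n)\setminus\Sigma_n|$.
- *Flat case:* $\epsilon_n=|\{\Lambda_n^{-1}<|E|<\Lambda_n\}\setminus\Sigma_n|$.

Then $\mathrm{Tr}\,b(H_n)Y_{t_n}^j$ tends to $\pi^{-1}J_j\int b\,dE/E$ in the edge case, and to $0$ in the flat case.

*Proof.* Normalize the junctions. Let $\Omega=(0,\infty)$ in the edge case and $\Omega=\mathbb R\setminus\{0\}$ in the flat case. It suffices to treat subsequences along which $s_n\to s_\infty$ locally uniformly off the real axis.

By Lemma 2 and Vitali's theorem, $s_\infty$ continues holomorphically across $\Omega$. Near compact subsets of $\Omega$ the approximants $s_{0,n}$ converge to it uniformly, and $U_n\to U_\infty$ in $L^2$ on these subsets.

*Step 1: the limit is a model junction.* In the flat case $s_\infty$ is bounded and holomorphic on $\mathbb C\setminus\{0\}$ and vanishes at $i$. So $m_\infty\equiv i$.

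In the edge case, consider $v^TM_\infty v$ for a nonzero real vector $v$. It is a Herglotz function with argument $\pi/2$ on $(0,\infty)$. On $(-\infty,0)$ it is real, analytic and increasing, so it changes sign at most once. The exponential Herglotz representation then gives $v^TM_\infty v=(a+a'z)/\sqrt{-z}$ with $a,a'\ge0$. Consequently
$$
M_\infty=(A_0+zA_1)/\sqrt{-z}
$$
with real positive semidefinite matrices $A_0,A_1$.

Equation (4) gives $\det M_\infty=-1/4$, that is, $\det(A_0+zA_1)=z/4$. Hence $A_0=v_0v_0^T$ and $A_1=v_1v_1^T$ with $\det(v_0,v_1)=\pm\frac12$. An element of $SL(2,\mathbb R)$ brings $M_\infty$ to $\mathrm{diag}(1,z)/(2\sqrt{-z})$. Since $M$ determines $m$, the limit is the edge model.

*Step 2: localization in energy.* Choose $\psi_r\in C_c^\infty(\Omega)$ with $0\le\psi_r\le1$. Let it equal $1$ on $\Omega\cap\{1/r\le|E|\le r\}$ and vanish outside $\{1/(2r)\le|E|\le2r\}$. Equation (7) holds for both $U_n$ and $U_\infty$, so
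$$
\delta_r^2:=\limsup_n\int\frac{(1-\psi_r)|U_n|^2}{1+E^2}\,dE=\int\frac{(1-\psi_r)|U_\infty|^2}{1+E^2}\,dE .
$$
The right side tends to zero as $r\to\infty$.

Write $Q_n$ for the transfer operator of the $n$th junction at time $t_n$. Take $r\ge4r'$ and $\Lambda_n>r$. In the kernel of $(1-\psi_r)Q_n\psi_{r'}$, expand $1/(E-E')$ in powers of $E'/E$ where $|E|\ge r$, and in powers of $E/E'$ where $|E|\le1/r$. Both ratios are at most $\frac12$, and each term has bounded rank. Hence
$$
\limsup_n\|(1-\psi_r)Q_n\psi_{r'}\|_1\le C_{r'}\,\delta_r .
$$

Let $\lambda_l(r)=\limsup_n\|(1-\psi_r)Q_n^lb\|_1$. Inserting $1=\psi_{r'}+(1-\psi_{r'})$ after the first factor $Q_n$ gives
$$
\lambda_l(r)\le C_{r'}\delta_r+\lambda_{l-1}(r').
$$
Since $\lambda_0(r)=0$ for $r\ge2$, induction shows that $\lambda_l(r)\to0$ as $r\to\infty$.

By Eq. (10), replacing $Q_n$ by $\psi_rQ_n\psi_r$ changes $\mathrm{Tr}\,(Q_n^2-Q_n^4)^jb$ by an amount that vanishes when $n\to\infty$ and then $r\to\infty$. The same holds for the limiting junction at the times $t_n$.

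*Step 3: comparison.* Fix $r$ and apply Eq. (9) to both junctions at time $t_n$. The two operators $\psi_rQ\psi_r$ differ in trace norm by at most $2\|K_n-K_\infty\|_1+\|\mathcal E_n\|_1$. This tends to zero, because the kernels converge in $C^\infty$ and $t_n\epsilon_n^{1/16}\to0$.

The trace therefore has the same limit as in the model. That limit is given by Lemma 4 in the edge case and is zero in the flat case. ∎

### C. Proof of the theorem

Fix a smooth nonincreasing function $\theta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $b(x)=\theta(x)-\theta(2x)$. Then $b$ is supported in $[\frac12,2]$ and $\int b\,dx/x=\ln2$.

**Step 1: the walls and the Fermi level.** Let $H'$ be $H$ with the two bonds leaving $A\cup B$ removed. Put $Z=i[P_0,e^{iH't}\chi e^{-iH't}]$, and define $F$ on $[0,\frac12]$ by $F(\sqrt{x(1-x)})=g(x)$.

Each eigenvalue $x\in(0,1)$ of $C_B(t)$ gives the pair of eigenvalues $\pm\sqrt{x(1-x)}$ of $Z$, and these are all its nonzero eigenvalues. Hence
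$$
S_g(t)=\tfrac12\,\mathrm{Tr}\,F(|Z|).\tag{13}
$$

All errors in this step are in trace norm. With $\hat x$ the position operator, we have the light-cone bound $\|e^{\pm\hat x}e^{iHt}e^{\mp\hat x}\|\le e^{2|t|\sinh1}$, and $2\sinh1<3$. Write $Q_t$ as the time integral of the rank-two current and use Duhamel's formula with Eq. (2). This gives
$$
Z=i[P_0,Q_t]+o(1),\qquad Q_t\chi_A=Q_t\chi^\perp+o(1),
$$
where $\chi_A$ projects onto $A$.

Let $H''$ be $H$ with the two bonds leaving $A$ removed, so that $P_0=1(H''\le\mu)\chi_A$. Put $f(E)=\theta(t(E-\mu))$. The function $f-1(E\le\mu)$ is supported in $[\mu,\mu+2/t]$, so Lemma 1(b) and (c) give
$$
Q_tP_0=Q_t\chi_Af(H'')+O(1).
$$

On $[-4,4]$, which contains all the spectra, $f$ is a sum of $O(\ln t)$ bumps of dyadic widths. By Lemma 1, replacing $f(H'')$ by $f(H)$ costs $O(\ln t)$. So does commuting $f(H)$ with $\chi$ or $\chi_t$. Therefore $Z=-if(H)X_t+O(\ln t)$, and
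$$
\|Z\|_1\le\|Y_t\|_*+O(\ln t),\qquad\mathrm{Tr}\,Z^{2j}=\mathrm{Tr}\,f(H)^{2j}Y_t^j+O(\ln t).\tag{14}
$$

**Step 2: bands and cells.** By (F2) there is $k_0=O(\ln t)$ with $\sum_{|k|>k_0}|G_k|\le t^{-20}$. Removing the gaps with $|k|\le k_0$ from $[\min\Sigma,\max\Sigma]$ leaves $O(\ln t)$ closed intervals, which we call *bands*.

Across each band $\mathcal N$ increases by at least $c(2k_0)^{-\tau}$. By (F1), every band has length at least $d:=c'(\ln t)^{-2\tau}$.

On a band $[a_-,a_+]$ of length $w$, take the scales $\ell=2^l/t$ with $l\ge1$ and $\ell\le w/8$. Write the indicator function of the band as the sum of the following *cells*, each restricted to the band:

- two end cells, $\theta(t|E-a_\pm|)$;
- the dyadic cells, $b(|E-a_\pm|/\ell)$;
- the remainder, which is a bump of width $w$ supported at distance at least $w/16$ from both ends.

There are $O(\ln^2t)$ cells in total. We claim that every cell $\beta$ satisfies
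$$
\|Y_t\,\beta(H)\|_*\le C .\tag{15}
$$
For end cells this is Lemma 1(c). For any other cell, rescale by its width, reflecting if necessary. Take $I'=(0,8)$ for a dyadic cell and the interior of the band for a remainder. The rescaled time is at most $Ct$, and the rescaled gaps in $I'$ have total length $\epsilon\le t^{-19}$. Lemma 3 therefore applies.

Summing Eq. (15) over all cells and using Eq. (14) gives
$$
\|Z\|_1\le C\ln^2t .\tag{16}
$$

**Step 3: moments.** Put $\Lambda=\ln t$. Consider a dyadic cell of scale $\ell$, attached to an endpoint of a removed gap $G$. At the two ends of $\Sigma$ we set $|G|=\infty$. Suppose that $\Lambda/t\le\ell\le d/\Lambda$, and that the band of the cell does not meet $[\mu,\mu+2/t]$. We call the cell *edge-like* if $\ell\le|G|/\Lambda$ and *flat* if $\ell\ge\Lambda|G|$.

All other cells are *exceptional*. At most two bands meet $[\mu,\mu+2/t]$, and every other band has $O(\ln\ln t)$ exceptional cells. By Eq. (15), the exceptional cells contribute $O(\ln t\,\ln\ln t)$ to $\mathrm{Tr}\,f^{2j}Y_t^j$.

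On each remaining cell $f$ is identically $1$ or identically $0$. After rescaling and possibly reflecting, any sequence of edge-like cells with $t\to\infty$ satisfies the edge case of Lemma 5. Any sequence of flat cells satisfies the flat case. The convergence is therefore uniform over cells and phases. Below $\mu$, an edge-like cell contributes $\pi^{-1}J_j\ln2+o(1)$ and a flat cell contributes $o(1)$.

Apart from the bands meeting $[\mu,\mu+2/t]$, each endpoint of a removed gap $G_k$ carries
$$
\frac{\ln_+(t|G_k|)}{\ln2}+O(\ln\ln t)
$$
edge-like cells. The ends of $\Sigma$ contribute only $O(\ln t)$, and gaps with $|k|>k_0$ have $\ln_+(t|G_k|)=0$. Denote the sum in Eq. (11) by $\mathcal L$. Since every gap has two endpoints, Eq. (14) gives
$$
\mathrm{Tr}\,Z^{2j}=\frac{2J_j}{\pi}\,\mathcal L+o(\ln^2t).\tag{17}
$$

**Step 4: from moments to the entropy.** The function $F(\sigma)/\sigma$ is continuous and vanishes at $0$, so it is a uniform limit of odd polynomials. Thus for every $\delta>0$ there is an even polynomial $q$ with $q(0)=0$ and $|F(\sigma)-q(\sigma)|\le\delta\sigma$ on $[0,\frac12]$.

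By Eq. (16), replacing $F$ by $q$ in Eq. (13) costs at most $C\delta\ln^2t$. Apply Eq. (17), note that $\mathcal L=O(\ln^2t)$, and let $\delta\to0$. We obtain
$$
S_g(t)=\frac{\mathcal L}{\pi}\int F\Big(\frac1{2\cosh\pi\xi}\Big)d\xi+o(\ln^2t).
$$
The substitution $x=1/(1+e^{2\pi\xi})$ turns the main term into $\kappa_g\mathcal L$. This is the first equality in Eq. (11).

**Step 5: the sum over gaps.** With at most one exception, $G_k$ lies below $\mu$ exactly when $(k\alpha\bmod1)\le\mathcal N(\mu)$. By (F2) and Weyl's equidistribution theorem, which is uniform over intervals,
$$
\mathcal L=\mathcal N(\mu)\sum_{k\ne0}\big(\ln t-|k|\ln(1/h)\big)_++o(\ln^2t)=\Big(\frac{\mathcal N(\mu)}{\ln(1/h)}+o(1)\Big)\ln^2t .
$$

By unique ergodicity, the moments of the normalized eigenvalue distribution of the box $A$ converge to those of $d\mathcal N$, uniformly in $\phi$. Since $\mathcal N$ is continuous, the distribution functions converge uniformly. Hence $\mathcal N(\mu)=\nu+o(1)$, which completes the proof. ∎

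### D. Periodic and localized chains

The proof also applies to a periodic potential whose spectrum has $p$ components, with $A$ completely filled. Such operators are reflectionless and have purely absolutely continuous spectrum. One can take $f\equiv1$ and $\epsilon=0$, and Step 1 then has only $o(1)$ errors. There are $O(\ln t)$ cells, of which $O(\ln\ln t)$ are exceptional, and there are $2p$ edges. Hence $S_g=(p\kappa_g+o(1))\ln t$. This proves the on-site analogue of the law found in Ref. [9].

For $h>1$, Eq. (13) and the light-cone bound give
$$
S(t)\le C+C\sum_{n\le0<n'}|\langle n|e^{-iHt}|n'\rangle| .
$$
The phase average of the right side is bounded in time, by exponential dynamical localization [22]. Area laws of this type are known for random chains [23]. Together with Eq. (1), this shows that the phase-averaged ratio $S(t)/\ln^2t$ has a positive limit for $0<h<1$ and $\nu>0$, and tends to zero for $h>1$.

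## V. Conclusions

We have found the exact leading growth of entanglement after a geometric quench in the delocalized AA chain. By time $t$ the dynamics resolves about $2\ln t/\ln(1/h)$ gaps, and a fraction $\nu$ of them lie below the Fermi level. Each of these contributes $\frac16\ln(t|G|)$, and their sum is the squared logarithm of Eq. (1). For the non-interacting chain this replaces the power law of Ref. [3], which cannot describe a large system before the fronts reach the walls.

The theorem is asymptotic and gives no rate of convergence, so it makes no quantitative prediction at $L=32$. It does not cover times after reflection from the walls, the critical point $h=1$, or interacting chains. In particular, it does not address the area law reported in Ref. [3] for the many-body localized phase.

## References

[1] S. Aubry and G. André, Ann. Israel Phys. Soc. **3**, 133 (1980).

[2] G. Roósz, U. Divakaran, H. Rieger and F. Iglói, Phys. Rev. B **90**, 184202 (2014).

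[3] R. Kumar and R. Modak, *Geometric quenches in quasi-disordered lattice system*, arXiv:2201.06813.

[4] J. Hauschild, F. Heidrich-Meisner and F. Pollmann, *Domain-wall melting as a probe of many-body localization*, arXiv:1605.05574.

[5] G. Roósz, *Front dynamics in the Harper model*, arXiv:2306.02722.

[6] O. Gamayun, O. Lychkovskiy and J.-S. Caux, arXiv:1911.01926.

[7] S. Scopa, A. Krajenbrink, P. Calabrese and J. Dubail, arXiv:2105.05054.

[8] V. Alba and F. Heidrich-Meisner, Phys. Rev. B **90**, 075144 (2014).

[9] V. Eisler, *Domain-wall melting and entanglement in free-fermion chains with a band structure*, arXiv:2507.03780.

[10] H. J. Landau and H. Widom, J. Math. Anal. Appl. **77**, 469 (1980).

[11] H. Leschke, A. V. Sobolev and W. Spitzer, Phys. Rev. Lett. **112**, 160403 (2014).

[12] B. Eichinger, M. Lukić and B. Simanek, *An approach to universality using Weyl m-functions*, arXiv:2108.01629.

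[13] A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. **12**, 93 (2010).

[14] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).

[15] L. Ge, J. You and Q. Zhou, *Sharp spectral gaps, arithmetic localization, and reducibility via resonance analysis*, arXiv:2407.05490.

[16] M. Leguil, J. You, Z. Zhao and Q. Zhou, *Asymptotics of spectral gaps of quasi-periodic Schrödinger operators*, arXiv:1712.04700.

[17] B. Simon, Commun. Math. Phys. **89**, 227 (1983).

[18] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[19] V. V. Peller, *Hankel Operators and Their Applications* (Springer, 2003).

[20] C. Remling, Ann. of Math. **174**, 125 (2011).

[21] I. Peschel, J. Phys. A **36**, L205 (2003).

[22] S. Jitomirskaya, H. Krüger and W. Liu, *Exact dynamical decay rate for the almost Mathieu operator*, arXiv:1812.02860.

[23] H. Abdul-Rahman, B. Nachtergaele, R. Sims and G. Stolz, Lett. Math. Phys. **106**, 649 (2016).
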